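\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,a4wide}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathsf{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mean}[1]{\frac{1}{|#1|}\int_{#1}}
\DeclareMathOperator*{\osc}{osc}

\title[Gradient potential estimates]{Gradient potential estimates for nonlocal double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove pointwise gradient bounds, in terms of a Riesz type potential of the datum, for equations with measure data associated with the energy
\[
\int_{\R^n}\int_{\R^n}\frac{|v(x)-v(y)|^p}{|x-y|^{n+sp}}+a(x,y)\frac{|v(x)-v(y)|^q}{|x-y|^{n+tq}}\,dxdy,
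\]
where $2\le p\le q$, $s\le t$, $sp>p-1$ and $tq>q-1$. The coefficient $a\ge0$ is only $\alpha$-H\"older continuous and may vanish. For $p<q$ we treat bounded solutions in the whole range $tq\le sp+\alpha$ of the H\"older regularity theory. For the fractional $p$-Laplacian the estimate bounds $|\nabla u|^{p-1}$ by the Riesz potential of order $sp-p+1$, which is the nonlocal form of the linear potential estimate of Kuusi and Mingione. A Stein type criterion for continuity of the gradient and Calder\'on--Zygmund estimates follow.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the first derivatives of solutions to
\begin{equation}\label{eq}
\begin{aligned}
\mathcal Lu(x)&:=\mathrm{P.V.}\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy\\
&\qquad+\mathrm{P.V.}\int_{\R^n}a(x,y)\frac{|u(x)-u(y)|^{q-2}(u(x)-u(y))}{|x-y|^{n+tq}}\,dy=\mu\quad\text{in }\Omega .
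\end{aligned}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is open, $\mu$ is a signed Radon measure, and $a\ge 0$ is the modulating coefficient. The choice $a\equiv0$ gives the fractional $p$-Laplace equation with measure data.

For the local equation $-\Delta_pu=\mu$ with $p\ge2$, much of the gradient theory is contained in one inequality. After the work of Mingione \cite{Mi} and Duzaar and Mingione \cite{DM}, Kuusi and Mingione \cite{KM1} showed that, up to an averaged term,
\begin{equation}\label{local}
|\nabla u(x_0)|^{p-1}\le c\,I_1^\mu(x_0,R),\qquad\text{where}\quad I_\sigma^\mu(x_0,R):=\int_0^R\frac{|\mu|(B_r(x_0))}{r^{n-\sigma}}\frac{dr}{r}.
\end{equation}
Thus the potential that governs the Poisson equation also governs the degenerate one. See \cite{KM2} for the related Stein theorem and \cite{Ba,BY} for Orlicz and borderline double phase growth.

In the nonlocal case, potential estimates for the solution itself are due to Kuusi, Mingione and Sire \cite{KMS}. Estimates for its gradient were proved for linear equations by Kuusi, Nowak and Sire \cite{KNS}, and for nonlinear equations of quadratic growth by Diening, Kim, Lee and Nowak \cite{DKLN}. For $p\ne2$ even the homogeneous theory is recent. Lipschitz estimates were found in \cite{BT,BS}, and $C^{1,\beta}$ estimates by Giovagnoli, Jesus and Silvestre \cite{GJS}; see \cite{Zh} for $p<2$. Li and Zhang \cite{LZ} obtained gradient estimates for the fractional $p$-Laplacian with $p>2$, using Schauder theory for linear equations of order between one and two. Theirs is the closest earlier work when $a\equiv0$.

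Nonlocal double phase equations were introduced by De Filippis and Palatucci \cite{DP}. For $s\le t$, Byun, Ok and Song \cite{BOS} proved that bounded solutions of $\mathcal Lu=0$ are H\"older continuous if $a\in C^{0,\alpha}$ and $tq\le sp+\alpha$. This corresponds to the condition $q\le p+\alpha$ of Colombo and Mingione \cite{CM}. More recently, Fang and Zhang obtained Harnack type estimates \cite{FZ2}, as well as Lipschitz and $C^{1,\beta}$ estimates for the homogeneous equation \cite{FZ1}. Their $C^{1,\beta}$ result assumes that $a$ is Lipschitz and that $tq$ is close to $sp$.

We prove the analogue of \eqref{local} for \eqref{eq}, under the condition of \cite{BOS} when $p<q$. To our knowledge, no gradient potential estimate was available for nonlocal double phase equations. We are also not aware of an earlier proof of the linear potential bound for $a\equiv0$ and $p>2$, a special case which should be compared with \cite{LZ}.

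\subsection{Assumptions and main results}
We assume throughout that
\begin{equation}\label{powers}
2\le p\le q<\infty,\qquad 0<s\le t<1,\qquad \sigma_1:=sp-p+1>0,\qquad \sigma_2:=tq-q+1>0 .
\end{equation}
We write $(s_1,p_1)=(s,p)$ and $(s_2,p_2)=(t,q)$. The coefficient is bounded, nonnegative and symmetric, and for some $\alpha\in(0,1]$
\begin{equation}\label{holder}
|a(x_1,y_1)-a(x_2,y_2)|\le[a]_\alpha(|x_1-x_2|+|y_1-y_2|)^\alpha\qquad\text{on }\R^n\times\R^n .
\end{equation}
We work in either of the following cases.
\begin{itemize}
\item[(A)] $p<q$ and $tq\le sp+\alpha$. In this case solutions are bounded by a given number $M>0$.
\item[(B)] Either $p=q$ and $tq<sp+\alpha$, or $a$ is constant. No bound on solutions is assumed.
\end{itemize}
If $a\equiv0$, we take $q=p$ and $t=s$.

The \emph{energy} of $v$ on a set $S$ is the integral over $S\times S$ of the integrand in the abstract. Let $f\in L^1_\loc(\Omega)$. A \emph{weak solution} of $\mathcal Lu=f$ is a function $u\in L^\infty(\R^n)$, with finite energy on every ball $B\Subset\Omega$, such that
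\[
\frac12\iint\left[\frac{|u(x)-u(y)|^{p-2}}{|x-y|^{n+sp}}+a(x,y)\frac{|u(x)-u(y)|^{q-2}}{|x-y|^{n+tq}}\right](u(x)-u(y))(\varphi(x)-\varphi(y))\,dxdy=\int f\varphi\,dx
\]
for all bounded $\varphi$ with compact support in $\Omega$ and finite energy on $\R^n$. We call $u$ a \emph{SOLA} (solution obtained as a limit of approximations) of \eqref{eq} if there are weak solutions of $\mathcal Lu_k=f_k$ with
\[
\sum_{i=1}^2\int_{\R^n}\frac{|u_k-u|^{p_i-1}}{(1+|y|)^{n+s_ip_i}}\,dy\to0,\qquad \limsup_{k\to\infty}\int_B|f_k|\,dx\le|\mu|(\overline B)\quad\text{for all balls }B\Subset\Omega,
\]
and $f_k\to\mu$ in distributions. In case (A) we also require $|u_k|\le M$. Weak solutions are SOLA, and so are the solutions constructed in \cite{KMS} for $(-\Delta_p)^s$.

The potential adapted to the two phases is
\begin{equation}\label{potential}
\mathbf I^\mu(x_0,R):=\inf\left\{\lambda>0:\ \int_0^R\frac{|\mu|(B_r(x_0))}{\lambda^{p-1}r^{n-\sigma_1}+a(x_0,x_0)\lambda^{q-1}r^{n-\sigma_2}}\,\frac{dr}{r}\le1\right\}.
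\end{equation}
We measure the size of $u$ by $\mathbf U(x_0,R):=M$ in case (A), and in case (B) by
\[
\mathbf U(x_0,R):=\inf_{k\in\R}\sum_{i=1}^2\left(R^{s_ip_i}\int_{\R^n}\frac{|u(y)-k|^{p_i-1}}{(R+|y-x_0|)^{n+s_ip_i}}\,dy\right)^{\frac1{p_i-1}}.
\]
We say that $u$ is \emph{differentiable in the mean} at $x_0$ if the average of $|u-\ell|$ over $B_r(x_0)$ is $o(r)$ for some affine $\ell$. We then put $\nabla u(x_0):=\nabla\ell$.

\begin{theorem}\label{main}
Assume \eqref{powers}, \eqref{holder}, and {\rm(A)} or {\rm(B)}. Let $u$ be a SOLA of \eqref{eq}, and let $B_R(x_0)\Subset\Omega$ with $R\le1$. If $\mathbf I^\mu(x_0,R)<\infty$, then $u$ is differentiable in the mean at $x_0$ and
\begin{equation}\label{estimate}
|\nabla u(x_0)|\le c\,\mathbf I^\mu(x_0,R)+c\,\frac{\mathbf U(x_0,R)}{R}.
\end{equation}
The constant $c$ depends only on $n,s,t,p,q,\alpha,[a]_\alpha,\|a\|_{L^\infty}$ and, in case {\rm(A)}, on $M$.
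\end{theorem}

Dropping one term of the denominator in \eqref{potential} gives
\[
\mathbf I^\mu(x_0,R)\le\min\left\{I^\mu_{\sigma_1}(x_0,R)^{\frac1{p-1}},\ \left(\frac{I^\mu_{\sigma_2}(x_0,R)}{a(x_0,x_0)}\right)^{\frac1{q-1}}\right\}.
\]
In particular, every SOLA of $(-\Delta_p)^su=\mu$ with $p\ge2$ and $sp>p-1$ satisfies
\[
|\nabla u(x_0)|^{p-1}\le c\,I^\mu_{sp-p+1}(x_0,R)+c\,\big(\mathbf U(x_0,R)/R\big)^{p-1}.
\]
For $p>2$ this is stronger than the corresponding bound by a Wolff potential, in which the power $1/(p-1)$ is taken inside the integral.

\begin{theorem}\label{cor}
Let the equation and $u$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $\mathbf I^\mu(x,r)\to0$ as $r\to0$, locally uniformly in $x$, then $u\in C^1(\Omega)$. This holds in particular if $\mu$ belongs locally to the Lorentz space $L^{n/\sigma_1,1}$.
\item[(ii)] We have $u\in W^{1,1}_\loc(\Omega)$ and $|\nabla u|^{p-1}\in L^{n/(n-\sigma_1),\infty}_\loc(\Omega)$. If $\mu\in L^m_\loc(\Omega)$ with $1<m<n/\sigma_1$, then $|\nabla u|^{p-1}\in L^{nm/(n-\sigma_1m)}_\loc(\Omega)$.
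\end{itemize}
\end{theorem}

\begin{remark}
The condition $\sigma_1>0$ cannot be dropped: for $a\equiv0$ and $sp\le p-1$, bounded data need not give Lipschitz solutions \cite{BLS,Xi}. We do not treat $p<2$ or $\sigma_2\le0$. Our constants come from compactness, and we do not claim that they are stable as $s\to1$. Case (A) also applies to locally bounded solutions with finite tails, since truncating such a solution changes the datum by a locally bounded function.
\end{remark}

As in \cite{KM1}, we distinguish scales on which the slope of $u$ is small from scales on which the equation can be linearized. In the second situation the comparison estimate must be linear in $\mu$. We obtain it from the interaction between a ball and the surrounding annulus, where $u$ cannot concentrate near a single value (Lemma \ref{comparison}). In the first situation the difficulty is that the dominant phase depends on both the radius and the slope, and may change during the iteration. We therefore prove a Liouville theorem for all convex combinations of the two phases (Theorem \ref{liouville}). The passage from Liouville theorems to estimates follows Serra \cite{Se}, and excess functionals with affine functions and tails appear in \cite{DKLN}. The only regularity result that we quote is that of \cite{BOS}.

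Section \ref{prel} fixes notation and the rescaling. Section \ref{DG} contains De Giorgi estimates and a compactness lemma. Section \ref{lin} deals with the linearized regime and Section \ref{liou} with the Liouville theorem. Theorems \ref{main} and \ref{cor} are proved in Section \ref{proof}.

\section{Preliminaries}\label{prel}

\subsection{Notation and inequalities}
The letter $c\ge1$ denotes constants with the dependence stated in Theorem \ref{main}. They may also depend on a parameter $\Lambda$ when one is present. We write $\approx$ for comparability up to such constants. Suprema are essential suprema, $B_r=B_r(0)$, and $\sigma:=\min\{\sigma_1,\sigma_2\}$. Sums over phases run over $i=1,2$. Put
\[
Dv(x,y):=\frac{v(x)-v(y)}{|x-y|},\qquad d\nu_i:=\frac{dxdy}{|x-y|^{n+\sigma_i-1}},
\]
\[
\Phi_i(\tau):=|\tau|^{p_i-2}\tau,\qquad g_i(\tau):=\tau+\tau^{p_i-1},\qquad Q_i(\xi,\zeta):=(|\xi|+|\zeta|)^{p_i-2}\zeta^2 .
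\]
Since $\sigma_i<1$, we have $\nu_i(S\times B_2)\le c|S|$ for $S\subset B_2$. The difference $\Phi_i(\xi+\zeta)-\Phi_i(\xi)$ has the sign of $\zeta$, and
\begin{equation}\label{mono}
|\Phi_i(\xi+\zeta)-\Phi_i(\xi)|\approx(|\xi|+|\zeta|)^{p_i-2}|\zeta| .
\end{equation}
If $\zeta'$ lies between $0$ and $\zeta$, then
\begin{equation}\label{point}
[\Phi_i(\xi+\zeta+\tau)-\Phi_i(\xi)]\,\zeta'\ge c^{-1}Q_i(\xi,\zeta')-c\,Q_i(\xi,\tau).
\end{equation}
Indeed, if $|\tau|\le|\zeta|/2$ this follows from \eqref{mono}. Otherwise both the left-hand side and $Q_i(\xi,\zeta')$ are bounded in modulus by $cQ_i(\xi,\tau)$.

\subsection{Rescaling}
Fix $\gamma>0$ with $2\gamma<\sigma$. In case (A) we also require $2\gamma\le q-p$. In case (B) with nonconstant $a$ we require $2\gamma\le sp+\alpha-tq$.

Given $x_0$, a radius $r$ and a level $\lambda$, let $\mathcal G:=\lambda^{p-1}r^{-\sigma_1}+a(x_0,x_0)\lambda^{q-1}r^{-\sigma_2}$. If $\mathcal Lu=f$, the \emph{rescaled} function $v(x)=u(x_0+rx)/(\lambda r)$ satisfies
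\begin{equation}\label{norm}
\sum_i\iint b_i\,\Phi_i(Dv)\,D\varphi\,d\nu_i=2\int\hat f\varphi\,dx ,
\end{equation}
where $\hat f=f(x_0+r\,\cdot)/\mathcal G$ and
\[
b_1\equiv\theta_1:=\lambda^{p-1}r^{-\sigma_1}/\mathcal G,\qquad b_2(x,y)=\theta_1(\lambda r)^{q-p}r^{sp-tq}a(x_0+rx,x_0+ry).
\]
We set $\theta_2:=b_2(0,0)=1-\theta_1$. Let $\delta:=\lambda r/M$ in case (A). In case (B) let $\delta:=0$ if $a$ is constant and $\delta:=r$ otherwise. Then, with $d=|x|+|y|$,
\begin{equation}\label{N}
|b_2(x,y)-\theta_2|\,\tau^{q-p}\le c_0\,\theta_1d^{\,tq-sp}\min\{1,\delta(d+\tau)\}^{2\gamma}\qquad\text{for }0\le\tau\le\delta^{-1}+\osc_{\R^n}v .
\end{equation}
To see this for nonconstant $a$, or in case (A), note that \eqref{holder} and the boundedness of $a$ bound the left-hand side by
\[
c\,\theta_1d^{\,tq-sp}(\lambda r\tau)^{q-p}\min\{1,rd\}^{sp+\alpha-tq},
\]
and that in case (A) we have $\lambda r\tau=M\delta\tau$ with $\delta\tau\le3$. This is how boundedness and the gap condition are combined in \cite{CM,BOS}.

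We now keep only this structure. Let $\theta_1,\theta_2\ge0$ have sum one, let $b_1\equiv\theta_1$, and let $b_2\ge0$ be symmetric. A \emph{normalized solution in $B_\rho$} with parameter $\delta\ge0$ is a function $v$, bounded on $B_\rho$, such that
\[
\sum_i\iint_{B_\rho\times B_\rho}b_i|Dv|^{p_i}d\nu_i+\sum_i\theta_i\int_{\R^n}\frac{|v|^{p_i-1}\,dy}{(1+|y|)^{n+s_ip_i}}<\infty,
\]
\eqref{N} holds with the constant $c_0$ above, and \eqref{norm} holds with $\hat f=0$ for all bounded $\varphi$ of finite energy and compact support in $B_\rho$. It is \emph{frozen} if $\delta=0$, so that $b_i\equiv\theta_i$. It is \emph{entire} if it is a solution in every ball.

Put $\Sigma(\rho):=\sum_i\theta_i\rho^{-\sigma_i}$. The dilation $v(\rho\,\cdot)/\rho$ of a normalized solution is normalized, with weights $\theta_i\rho^{-\sigma_i}/\Sigma(\rho)$ and parameter $\delta\rho$. Translates and constant multiples of frozen solutions are frozen, possibly with other weights.

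Let $g:=\theta_1g_1+\theta_2g_2$. Suppose $\delta\le1$, $x,y\in B_2$ and $0\le\tau\le\Lambda(1+\osc_{\R^n}v)$. By \eqref{N} we have $|b_2-\theta_2|(1+\tau^{q-p})\le c\theta_1$, and hence
\begin{equation}\label{coef}
|b_2-\theta_2|\le c\delta^{2\gamma},\qquad\sum_ib_i\tau^{p_i-1}\approx\sum_i\theta_i\tau^{p_i-1},\qquad\sum_ib_ig_i(\tau)\approx g(\tau).
\end{equation}

\subsection{The excess}
For a function $z$ on $\R^n$ and $\rho>0$ define
\[
E_\rho(z):=\frac1{\Sigma(\rho)}\sum_i\theta_i\int_{\R^n}g_i\left(\frac{|z(y)|}{\rho+|y|}\right)\frac{dy}{(\rho+|y|)^{n+\sigma_i}} .
\]
This is $E_1$ of the dilation of $z$, computed with the dilated weights. We use the following elementary facts freely:
\[
E_\rho(z+z')\le cE_\rho(z)+cE_\rho(z'),\qquad E_\rho\approx E_{\rho'}\ \text{ if }\rho\le\rho'\le2\rho,\qquad \frac1\rho\,\mean{B_\rho}|z|\,dx\le cE_\rho(z).
\]
For affine $\ell$ put $\|\ell\|_\rho:=|\nabla\ell|+|\ell(0)|/\rho$. Then
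\begin{equation}\label{affine}
c^{-1}\|\ell\|_\rho\le E_\rho(\ell)\le c\|\ell\|_\rho+c\|\ell\|_\rho^{q-1}.
\end{equation}
For $\rho\ge1$, the part of $E_1(z)$ coming from $|y|\ge\rho$ is at most $c\rho^{-\sigma}E_\rho(z)$.

\begin{lemma}\label{far}
Let $v$ be a normalized solution, let $\ell$ be affine with $|\nabla\ell|\le\Lambda$, and put $z=v-\ell$. For $\rho\ge1$ and $|x|\le3\rho/4$,
\[
\sum_i\int_{\R^n\setminus B_\rho}\frac{|b_i\Phi_i(Dv)-\theta_i\Phi_i(D\ell)|}{|x-y|^{n+\sigma_i}}\,dy\le c\rho^{-\sigma}\big(g(|z(x)|)+E_\rho(z)\big)+c\delta^{2\gamma}.
\]
\end{lemma}

\begin{proof}
Here $|x-y|\approx|y|\approx|x|+|y|$. By \eqref{mono}, $|\Phi_i(Dv)-\Phi_i(D\ell)|\le cg_i(|Dz|)$. Apply \eqref{N} with $\tau=|v(x)-v(y)|$ and use $tq-sp-(q-p)=\sigma_2-\sigma_1$. This gives
\[
\frac{|b_2-\theta_2||Dv|^{q-1}}{|y|^{\sigma_2}}\le c\theta_1\frac{|Dv|^{p-1}\min\{1,\delta|y|(1+|Dv|)\}^{2\gamma}}{|y|^{\sigma_1}}\le c\theta_1\frac{(\delta|y|)^{2\gamma}+|Dz|^{p-1}}{|y|^{\sigma_1}},
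\]
where in the last step we distinguish $|Dz|\le1$ from $|Dz|>1$. Now integrate, using $|Dz|\le c(|z(x)|+|z(y)|)/|y|$ and $2\gamma<\sigma_1$.
\end{proof}

\subsection{Known results}
We use two facts from \cite{BOS}.

(K1) Let $u\in L^\infty(\R^n)$ have finite energy on a neighbourhood of the closure of a ball $B$. Then there is a solution of $\mathcal Lv=0$ in $B$ with $v=u$ outside $B$. It minimizes the associated functional, and its equation may be tested with any finite energy function vanishing outside $B$ \cite[Theorem 3.1]{BOS}. By truncation, $\inf u\le v\le\sup u$. We call $v$ the \emph{replacement} of $u$ in $B$.

(K2) Let $tq\le sp+\alpha$, or let $a$ be constant. If such a $v$ solves $\mathcal Lv=0$ in $B_r(x_0)$ with $r\le1$ and $|v|\le M$, then $v$ is continuous there and
\[
|v(x)-v(x_0)|\le cM(|x-x_0|/r)^\beta\qquad\text{for }x\in\R^n,
\]
where $c$ and $\beta\in(0,1)$ depend on the data and on $M$. This is \cite[Theorem 1.2]{BOS} together with the oscillation estimate in Section 5.2 of that paper. The proof there is written for $sp\le n$. For $sp>n$ the estimate follows from the Caccioppoli inequality and the Morrey embedding, applied to the phase that dominates on $B_r(x_0)$.

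\section{De Giorgi estimates and compactness}\label{DG}

\subsection{Difference with a nondegenerate function}
Let $K>0$. Let $v$ be bounded and of finite energy on $B_1$, let $V$ be Lipschitz on $B_1$, and put $z=v-V$. In this subsection we assume the following.
\begin{itemize}
\item[(H1)] $|\nabla V-P|\le|P|/4$ in $B_1$ for a vector $P$ with $\Lambda^{-1}\le|P|\le\Lambda$.
\item[(H2)] $\int_{B_1}g(z_+)\,dx\le\Lambda g(K)$. Moreover $\Lambda^{-1}g(\tau)\le\sum_ib_i(x,y)g_i(\tau)\le\Lambda g(\tau)$ for $x,y\in B_1$ and $0\le\tau\le\max\{K,\sup_{B_1}z\}$.
\item[(H3)] For some functions $\Theta(x)$ and $0\le b'(x,y)\le\min\{b_2(x,y),\Lambda K^2\}$, and all bounded $\varphi\ge0$ of finite energy that vanish outside $B_{3/4}$,
\[
\sum_i\iint_{B_1\times B_1}b_i[\Phi_i(Dv)-\Phi_i(DV)]D\varphi\,d\nu_i\le\iint_{B_1\times B_1}b'|DV|^{q-1}|D\varphi|\,d\nu_2+\int\Theta\varphi\,dx .
\]
\end{itemize}
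As in \cite{CCV}, we localize by subtracting a barrier.

\begin{lemma}\label{cacc}
Let $1/4\le r<R\le3/4$ and $d=R-r$, and assume $z\le K$ in $B_R$. For $k\ge0$ put $\psi=2K(|x|-r)_+/d$ and $\varphi=(z-k-\psi)_+\chi_{B_R}$. Then
\[
\frac1c\sum_i\iint_{B_R\times B_R}b_iQ_i(DV,D\varphi)\,d\nu_i\le\frac{c\,Kg(K)}{d^{\,n+q}}\,|\{\varphi>0\}|+\int\Theta\varphi\,dx .
\]
\end{lemma}

\begin{proof}
We have $0\le\varphi\le K$, and $\varphi$ vanishes outside $B_{r+d/2}$. Insert it in (H3). Only pairs with a point in $S=\{\varphi>0\}$ contribute.

On $B_R\times B_R$ use \eqref{point} with $\xi=DV$, $\zeta=D(z-\psi)$, $\tau=D\psi$ and $\zeta'=D\varphi$. By (H2) the error satisfies $\sum_ib_iQ_i(DV,D\psi)\le cd^{-q}Kg(K)$. Moreover, for every $\eta>0$,
\[
b'|DV|^{q-1}|D\varphi|\le\eta\, b_2Q_2(DV,D\varphi)+c(\eta)K^2 .
\]
The first term is absorbed for small $\eta$, and $K^2\le Kg(K)$.

If $x\in S$ and $y\in B_1\setminus B_R$, then $|x-y|\ge d/2$ and $z(x)>0$. Hence
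\[
\sum_ib_i[\Phi_i(Dv)-\Phi_i(DV)]\ge-cd^{1-q}g(z_+(y)).
\]
Also $b'\le cK$, since $b_2\le c$ by (H2). By (H2) again, these pairs give an error of at most $cd^{-n-q}Kg(K)|S|$.
\end{proof}

\begin{lemma}\label{small}
Let $r,R,d$ be as above and $A=n(n+q)$. Assume $z\le K$ in $B_R$ and $\Theta\le\Lambda g(K)$ on $B_R\cap\{z>0\}$. There is $\nu>0$, depending only on the data and $\Lambda$, such that
\[
\int_{B_R}g(z_+)\,dx\le\nu d^Ag(K)\quad\Longrightarrow\quad z\le K/2\ \text{ in }B_r .
\]
\end{lemma}

\begin{proof}
Let $r_j=r+2^{-j}d$, $k_j=K/2-2^{-j-2}K$ and $Y_j=|B_{r_j}\cap\{z>k_j\}|$. Let $\varphi$ be the function of Lemma \ref{cacc} for the radii $r_{j+1}<r_j$ and the level $k_j$. The right-hand side in that lemma is at most $c(2^j/d)^{n+q}Kg(K)Y_j$.

Choose $\varrho\approx Y_j^{1/n}$ so that the truncated cone
\[
C(x)=\{y:\ |x-y|<\varrho,\ |P\cdot(x-y)|\ge|P||x-y|/2\}
\]
has measure $2Y_j$. Suppose first that $\varrho\le r_j-r_{j+1}$, and let $x\in B_{r_{j+1}}\cap\{z>k_{j+1}\}$. Then $\varphi(x)\ge2^{-j-3}K$, and $\varphi$ vanishes on at least half of $C(x)\subset B_{r_j}$. For $y$ in that part we have $|DV|\ge|P|/4$ and $|D\varphi|\ge\varphi(x)/\varrho$. Thus, by (H2),
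\[
\sum_ib_i\frac{Q_i(DV,D\varphi)}{|x-y|^{n+\sigma_i-1}}\ge\frac{\varphi(x)g(\varphi(x))}{c\,\varrho^{n+1}} .
\]
The left-hand side in Lemma \ref{cacc} is therefore at least $c^{-1}\varrho^{-1}2^{-jq}Kg(K)Y_{j+1}$, and
\[
Y_{j+1}\le c\,2^{j(n+2q)}d^{-n-q}\,Y_j^{1+1/n}.
\]
If $\varrho>r_j-r_{j+1}$, the same inequality follows from $Y_{j+1}\le Y_j$. Since $Y_0\le c\nu d^A$, the standard iteration \cite[Lemma 7.1]{Gi} gives $Y_j\to0$ for small $\nu$.
\end{proof}

\subsection{Difference with an affine function}

\begin{lemma}\label{sup}
Let $v$ be a normalized solution in $B_1$, let $\ell$ be affine with $\Lambda^{-1}\le|\nabla\ell|\le\Lambda$, and put $z=v-\ell$. If $0<\eps\le1$, $\delta^\gamma\le\eps$ and $E_1(z)\le\Lambda\eps$, then
\[
\sup_{B_{1/2}}|z|\le c\eps,\qquad\sum_i\iint_{B_{1/4}\times B_{1/4}}b_iQ_i(D\ell,Dz)\,d\nu_i\le c\eps^2 .
\]
\end{lemma}

\begin{proof}
Let $b_i^*=\inf_{B_1\times B_1}b_i$. Since $\Phi_i$ is odd, $\ell$ solves the equation with the constant coefficients $b_i^*$. Subtracting the two equations gives (H3) with $V=\ell$, $b'=b_2-b_2^*$ and
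\[
\Theta(x)=-2\sum_i\int_{\R^n\setminus B_1}\frac{b_i\Phi_i(Dv)-b_i^*\Phi_i(D\ell)}{|x-y|^{n+\sigma_i}}\,dy .
\]
By \eqref{coef} and Lemma \ref{far}, we have $b'\le c\eps^2$, and $|\Theta|\le cg(|z|)+c\eps$ in $B_{3/4}$. Also $\int_{B_1}g(|z|)\,dx\le c\eps$ and $\sup_{B_1}|z|\le\osc v+c$. Hence (H1)--(H3) hold, with one constant $c$ in place of $\Lambda$, for every
\[
K\in\big[\eps,\ 2(1+\sup\nolimits_{B_1}|z|)\big].
\]
For such $K$ we have $\Theta\le cg(K)$ on $B_{3/4}\cap\{0<z\le K\}$.

Let $K_j=2^jC\eps$ and $R_j=(3-2^{-j/A})/4$. Since $g(K_j)\ge2^jC\eps$, we can fix $C\ge1$ so that
\[
\int_{B_1}g(z_+)\,dx\le\nu(R_j-R_{j-1})^Ag(K_j)\qquad\text{for all }j\ge1 .
\]
Start from the least $j\ge0$ with $K_j\ge\sup_{B_1}z$, and apply Lemma \ref{small} repeatedly. Each application passes from $z\le K_j$ in $B_{R_j}$ to $z\le K_{j-1}$ in $B_{R_{j-1}}$. Thus $z\le C\eps$ in $B_{1/2}$. The same argument applies to $-z$.

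The energy bound follows from Lemma \ref{cacc} applied to $\pm z$, with $k=0$, $r=1/4$, $R=1/2$ and $K=\eps+\sup_{B_{1/2}}|z|$.
\end{proof}

\begin{lemma}\label{compact}
Let $v_k$ be normalized solutions in $B_k$, with weights $\theta_i^k$ and parameters $\delta_k\to0$. Let $\ell_k$ be affine with $\Lambda^{-1}\le|\nabla\ell_k|\le\Lambda$. Assume one of the following.
\begin{itemize}
\item[(I)] $\eps_k=1$, and $E_\rho(v_k-\ell_k)\le\Lambda$ for $1\le\rho\le k$.
\item[(II)] $0<\eps_k\to0$, $\delta_k^\gamma\le\eps_k$, and $E_\rho(v_k-\ell_k)\le\Lambda\eps_k\rho^\gamma$ for $1\le\rho\le k$.
\end{itemize}
Along a subsequence, $\theta_i^k\to\theta_i$, $\nabla\ell_k\to P$, and $w_k:=(v_k-\ell_k)/\eps_k\to w$ almost everywhere. In case {\rm(I)}, $P\cdot x+w$ is an entire frozen solution and $|w|\le c(1+|x|)$. In case {\rm(II)}, $w$ is affine. Whenever $w$ is affine,
\begin{equation}\label{strong}
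E_1(v_k-\ell_k-\eps_kw)=o(\eps_k).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Convergence.} Fix $\rho\ge1$ and apply Lemma \ref{sup} to the dilation by $4\rho$. We take $\eps=1$ in case (I) and $\eps=\eps_k(4\rho)^\gamma$ in case (II). For large $k$ we obtain $|w_k|\le c\rho$, respectively $|w_k|\le c\rho^{1+\gamma}$, on $B_\rho$, and
\begin{equation}\label{energy}
\sum_i\iint_{B_\rho\times B_\rho}b_i^k\big(|D\ell_k|+\eps_k|Dw_k|\big)^{p_i-2}|Dw_k|^2\,d\nu_i\le c(\rho).
\end{equation}
Pass to a subsequence along which the weights and slopes converge. By \eqref{N}, $b_i^k\to\theta_i$ locally uniformly. Choose $j$ with $\theta_j>0$, and let $\chi_\varrho$ be the normalized indicator of $B_{\varrho/4}(\varrho P/|P|)$. If $x-y$ lies in this ball and $k$ is large, then $|D\ell_k|\ge1/c$. So \eqref{energy} gives, for small $\varrho$,
\[
\|w_k-w_k*\chi_\varrho\|_{L^2(B_{\rho/2})}^2\le c(\rho)\varrho^{1+\sigma_j}.
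\]
For fixed $\varrho$ the convolutions are uniformly bounded and equicontinuous. Hence a subsequence of $w_k$ converges in $L^2_\loc$ and almost everywhere.

If $w$ is affine, the part of $E_1$ in \eqref{strong} coming from $B_\rho$ is $o(\eps_k)$ by bounded convergence. The rest is at most $c\eps_k\rho^{\gamma-\sigma}$. This proves \eqref{strong}.

\textit{Step 2: The limit equation.} For $\varphi\in C_c^\infty(\R^n)$ and large $k$,
\[
\sum_i\iint\eps_k^{-1}\big[b_i^k\Phi_i(Dv_k)-\theta_i^k\Phi_i(D\ell_k)\big]D\varphi\,d\nu_i=0 .
\]
Note that $\delta_k^{2\gamma}/\eps_k\to0$. By Lemma \ref{far}, for large $\rho$ the pairs outside $B_\rho\times B_\rho$ contribute at most $c(\varphi)\rho^{\gamma-\sigma}+o(1)$. On $B_\rho\times B_\rho$ we may replace $\theta_i^k$ by $b_i^k$, with an error $o(1)$.

The functions $F_i^k=\eps_k^{-1}b_i^k[\Phi_i(Dv_k)-\Phi_i(D\ell_k)]$ are equi-integrable there. Indeed, for $T\ge1$ they are bounded by $c(T)$ on $\{|Dw_k|\le T\}$, and by \eqref{mono} and \eqref{energy} their integral over $\{|Dw_k|>T\}$ is at most $c(\rho)/T$. With $\ell=P\cdot x$, they converge almost everywhere to
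\[
\theta_i[\Phi_i(D\ell+Dw)-\Phi_i(D\ell)]\ \text{ in case (I)},\qquad\theta_i(p_i-1)|D\ell|^{p_i-2}Dw\ \text{ in case (II)}.
\]
We let $k\to\infty$ and then $\rho\to\infty$. In case (I), $\ell+w$ solves the frozen equation against smooth test functions, and it has locally finite energy by Fatou's lemma. Mollification gives the remaining test functions.

\textit{Step 3: The linear limit.} In case (II) we obtain $w*L\varphi=0$ for all $\varphi\in C_c^\infty$, where
\[
L\varphi(x)=\int\big(2\varphi(x)-\varphi(x+h)-\varphi(x-h)\big)\sum_i\theta_i(p_i-1)\Big|P\cdot\frac h{|h|}\Big|^{p_i-2}\frac{dh}{|h|^{n+1+\sigma_i}} .
\]
The symbol of $L$ is positive away from the origin. Since $\gamma<\sigma$, the function $L\varphi$ lies in the convolution algebra $\mathcal B=L^1((1+|x|)^{1+\gamma}dx)$, while $|w|\le c(1+|x|)^{1+\gamma}$.

We conclude as in \cite{BSS}. Wiener's lemma for this algebra \cite{RS} states that, if $F\in\mathcal B$ and $\widehat F$ has no zero on a compact set, then some $G\in\mathcal B$ satisfies $\widehat F\widehat G=1$ on that set. Let $\widehat\chi\in C_c^\infty(\R^n\setminus\{0\})$, and choose $\varphi$ so that $\widehat\varphi$ has no zero on the support of $\widehat\chi$. Then $\chi=L\varphi*G*\chi$ for some $G\in\mathcal B$, and so $w*\chi=0$. Thus $\widehat w$ is supported at the origin and $w$ is a polynomial. By its growth it is affine.
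\end{proof}

\section{Comparison estimates and linearization}\label{lin}

We call $u$ \emph{admissible in $B_\rho$} if it is a rescaled SOLA whose domain contains $\overline{B_\rho}$, or a frozen solution in $B_\rho$. Let $\hat\mu$ be the rescaled datum, with $\hat\mu=0$ in the frozen case. Put
\[
\m(\rho):=\frac{|\hat\mu|(\overline{B_\rho})}{\rho^n\Sigma(\rho)},\qquad e(\rho):=\min\{E_\rho(u-\ell):\ \ell\text{ affine}\}.
\]
These quantities are compatible with dilation, and $\m(\rho)\le c\int_\rho^{2\rho}\m(r)\,dr/r$. For the rescaling at radius $r$ and level $\lambda$, the integral $\int_0^{R/r}\m(\rho)\,d\rho/\rho$ equals the integral in \eqref{potential}.

\begin{lemma}\label{comparison}
Let $u$ be admissible in $B_2$ with $\delta\le1$, and let $\varsigma>0$. There is a normalized solution $v$ in $B_1$, with the same coefficients and parameter, such that
\begin{equation}\label{comp1}
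E_1(u-v)\le c\,\m(1)+c\,\m(1)^{\frac1{q-1}}+\varsigma .
\end{equation}
If $\Lambda^{-1}\le|\nabla\ell|\le\Lambda$ and $E_1(u-\ell)$ is small enough in terms of $\Lambda$ and the data, then also
\begin{equation}\label{comp2}
E_1(u-v)\le c\,\m(1)+\varsigma .
\end{equation}
For a SOLA, $v$ is the replacement in $B_1$ of one of the approximating weak solutions.
\end{lemma}

\begin{proof}
In the frozen case take $v=u$. Otherwise $E_1(u_k-u)\to0$, so it suffices to treat a weak solution $u$ with datum $\hat f$. Let $F=\int_{B_1}|\hat f|\,dx$, let $v$ be the replacement in $B_1$, and put $w=u-v$.

Test both equations with $\max\{-1,\min\{1,jw\}\}$ and subtract. The resulting integrand is nonnegative. Keep only the pairs $x\in B_1$, $y\in B_2\setminus B_1$, and let $j\to\infty$. By \eqref{mono},
\begin{equation}\label{annulus}
\int_{B_1}\int_{B_2\setminus B_1}\sum_ib_i\big(|u(x)-u(y)|+|w(x)|\big)^{p_i-2}|w(x)|\,dydx\le cF .
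\end{equation}
Since $|w|\le\osc u$, \eqref{coef} gives $\int_{B_1}\sum_i\theta_i|w|^{p_i-1}dx\le cF$. For $0<\tau\le1$ we have $|w|\le\tau+\tau^{2-q}\sum_i\theta_i|w|^{p_i-1}$. Optimizing in $\tau$ proves \eqref{comp1}.

For \eqref{comp2}, note that for every $k\in\R$
\[
|B_2\cap\{|\ell-k|<2\tau\}|\le c\tau,\qquad|B_2\cap\{|u-\ell|>\tau\}|\le cE_1(u-\ell)/\tau .
\]
Fix $\tau$ small and then require $E_1(u-\ell)$ to be small. For every $x$ we then have $|u(x)-u(y)|\ge\tau$ on at least half of $B_2\setminus B_1$. So \eqref{annulus} and \eqref{coef} give $\int_{B_1}g(|w|)\,dx\le cF$.
\end{proof}

\begin{lemma}\label{flat}
Given $\Lambda\ge1$ and $\eta>0$, there are $N=2^J$ and $\eps_*\in(0,1)$ with the following property. Let $u$ be admissible in $B_{2N}$, let $\Lambda^{-1}\le|\nabla\ell|\le\Lambda$, and let $0\le\eps\le\eps_*$. If
\[
E_\rho(u-\ell)\le\eps\rho^\gamma\ \text{ for }1\le\rho\le N,\qquad\delta^\gamma\le\eps,\qquad\m(N)\le\eps_*\eps,
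\]
then $e(1)\le\eta\eps$.
\end{lemma}

\begin{proof}
Suppose not. For $N=2^k$ take a counterexample $(u_k,\ell_k,\eps_k)$, with $\eps_*\le1/k$ as small as we wish in terms of $k$. Necessarily $\eps_k>0$. Apply \eqref{comp2} to the dilation by $N$, and recall that $E_\rho\le c(N)E_N$ for $1\le\rho\le N$. If $\eps_*$ is small enough, we obtain normalized solutions $v_k$ in $B_N$ with
\[
E_\rho(u_k-v_k)\le\eps_k/k\qquad\text{for }1\le\rho\le N .
\]
Case (II) of Lemma \ref{compact} applies to $v_k$. By \eqref{strong}, $E_1(u_k-\ell_k-\eps_kw)=o(\eps_k)$ along a subsequence, with $w$ affine. This is a contradiction.
\end{proof}

From now on $r_j=2^{-j}$. Let $\ell_0$ be affine, let $\ell_j$ attain $e(r_j)$ for $j\ge1$, and put $e_j=E_{r_j}(u-\ell_j)$. By \eqref{affine},
\begin{equation}\label{step}
e_{j+1}+\|\ell_{j+1}-\ell_j\|_{r_j}\le ce_j .
\end{equation}

\begin{proposition}\label{decay}
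Given $\Lambda\ge1$, there are $\eps_0>0$ and $C\ge1$ with the following property. If $u$ is admissible in $B_2$, $\Lambda^{-1}\le|\nabla\ell_0|\le\Lambda$, and
\[
T:=E_1(u-\ell_0)+\delta^\gamma+\int_0^2\m(r)\frac{dr}r\le\eps_0,
\]
then
\[
\sum_{j\ge0}e_j+\sup_j|\nabla\ell_j-\nabla\ell_0|\le CT .
\]
Moreover, $u$ is differentiable in the mean at $0$, and $|\nabla u(0)-\nabla\ell_0|\le CT$.
\end{proposition}

\begin{proof}
Let $S_j=e_0+\dots+e_j$. If $S_j\le1$, then \eqref{step} and \eqref{affine} give $E_{r_i}(u-\ell_j)\le c(e_i+\dots+e_j)$ for $i\le j$. Hence
\[
E_{\rho r_j}(u-\ell_j)\le c_1\rho^\gamma\sum_{i=0}^j2^{-\gamma(j-i)}e_i\qquad\text{for }1\le\rho\le2^j .
\]
Choose $\eta$ with $c_1\eta\sum_{i\ge0}2^{-\gamma i}\le1/2$. Take $J$ and $\eps_*$ from Lemma \ref{flat} for $2\Lambda$ and $\eta$. By \eqref{step}, $S_J\le c(J)T$. We show by induction that $S_j\le C_1T$ for a constant $C_1$ fixed below.

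Let $j>J$ and assume $S_{j-1}\le C_1T$. Then $S_j\le cC_1T$ by \eqref{step}. If $\eps_0$ is small in terms of $C_1$, then for $J<l\le j$ we have $(2\Lambda)^{-1}\le|\nabla\ell_l|\le2\Lambda$ and
\[
\eps_l:=c_1\sum_{i=0}^l2^{-\gamma(l-i)}e_i+\frac{\m(r_{l-J})}{\eps_*}+(\delta r_l)^\gamma\le\eps_* .
\]
Lemma \ref{flat}, applied to the dilation by $r_l$, gives $e_l\le\eta\eps_l$. Summing over $J<l\le j$ yields
\[
S_j-S_J\le\tfrac12S_j+c_2T/\eps_* .
\]
This closes the induction with $C_1=2c(J)+2c_2/\eps_*$.

By \eqref{step}, $\ell_j$ converges to an affine function $\ell$, and $\|\ell-\ell_j\|_{r_j}\le c\sum_{i\ge j}e_i$. The remaining assertions follow.
\end{proof}

\section{A Liouville theorem}\label{liou}

\begin{theorem}\label{liouville}
Every entire frozen solution with $|u(x)|\le C(1+|x|)$ is affine.
\end{theorem}

\subsection{Lipschitz continuity}
We use the method of Ishii and Lions \cite{IL}, which was brought to the fractional $p$-Laplacian in \cite{BT,BS}. We first record a pointwise form of the equation; compare \cite{KKL}.

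\begin{lemma}\label{visc}
Let $u$ be as in Theorem \ref{liouville}. Then $u$ is continuous. If $\phi\in C^2(\overline{B_{2\varrho}})$, $\phi(0)=0$, and $u(x_1+h)-u(x_1)\le\phi(h)$ for $|h|\le2\varrho$, then
\[
\sum_i\theta_i\left[\mathrm{P.V.}\int_{|h|<\varrho}\frac{\Phi_i(\phi(h))}{|h|^{n+s_ip_i}}\,dh+\int_{|h|\ge\varrho}\frac{\Phi_i(u(x_1+h)-u(x_1))}{|h|^{n+s_ip_i}}\,dh\right]\ge0 .
\]
The reverse inequality holds if $\phi$ touches from below.
\end{lemma}

\begin{proof}
Fix a ball $B$ of radius one and let $u_k=\max\{-k,\min\{u,k\}\}$. For large $k$, we have $u_k=u$ on $2B$, and $u_k$ solves the frozen equation in $2B$ with a right-hand side $f_k$ such that $\|f_k\|_{L^\infty(B)}\to0$. Its replacement $v_k$ in $B$ is continuous in $B$ by (K2). (If $\theta_1=0$, apply (K1) and (K2) to the single phase $(t,q)$.)

Let $0<\varsigma<1$. Test the difference of the two equations with $\varphi=(\pm(u_k-v_k)-\varsigma)_+$, and keep the pairs in $B\times(2B\setminus B)$. This gives $\varsigma^{q-1}\int\varphi\,dx\le c\|f_k\|_{L^\infty(B)}\int\varphi\,dx$, so $\varphi=0$ for large $k$. Hence $v_k\to u$ uniformly in $B$, and $u$ is continuous.

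For the second assertion let $x_1=0$ and $u(0)=0$. We may assume that the contact is strict, by adding a small multiple of $|h|^2$ to $\phi$. Test with $\varphi=(u-\phi+\varsigma)_+\chi_{B_{2\varrho}}$, whose support shrinks to the origin as $\varsigma\to0$. For $|x-y|<\varrho$, monotonicity gives $\Phi_i(Du)D\varphi\ge\Phi_i(D\phi)D\varphi$. Thus $\int\varphi\,\mathcal T\,dx\ge0$, where
\[
\mathcal T(x)=\sum_i\theta_i\left[\mathrm{P.V.}\int_{|h|<\varrho}\frac{\Phi_i(\phi(x+h)-\phi(x))}{|h|^{n+s_ip_i}}\,dh+\int_{|h|\ge\varrho}\frac{\Phi_i(u(x+h)-u(x))}{|h|^{n+s_ip_i}}\,dh\right].
\]
Since $p_i\ge2$, the function $\mathcal T$ is continuous near $0$. Dividing by $\int\varphi\,dx$ and letting $\varsigma\to0$ gives $\mathcal T(0)\ge0$.
\end{proof}

\begin{lemma}\label{lip}
A function $u$ as in Theorem \ref{liouville} is Lipschitz continuous on $\R^n$.
\end{lemma}

\begin{proof}
We may assume $|u|\le1+|x|$. The dilations of $u$ by factors $R\ge1$ satisfy the same bound. It therefore suffices to estimate $u(x)-u(y)$ for $x\in B_1$, with constants independent of the weights.

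Fix $\psi\in C^2(\R^n)$ with $\psi\ge0$, $\psi=0$ on $B_1$, and $\psi=4|x|$ for large $|x|$. Then $|\nabla\psi|+|\nabla^2\psi|\le c$ and $|\nabla\psi|^2\le c\psi$. Let $\omega$ be one of the concave functions with $\omega(0)=0$ given by
\[
\omega_1(r)=r+\sqrt r,\qquad\omega_2'(r)=2-\min\{r,1\}^\vartheta,
\]
where $\vartheta\in(0,1)$ will be chosen later. For large $L$, suppose that
\[
W(x,y)=u(x)-u(y)-L\omega(|x-y|)-\psi(x)
\]
is positive somewhere. Since $W\le c-2|x|-(L-1)|x-y|$, it attains its maximum at a point $(x,y)$ with $|x|\le c$ and $0<\rho:=|x-y|\le c/L$. Put
\[
\zeta=x-y,\qquad S=L\omega'(\rho)\ge L,\qquad\eta=\rho|\omega''(\rho)|/\omega'(\rho)\in(0,1).
\]

\textit{Step 1: An inequality at the maximum.} We claim that, for some $A_0$ depending only on $n,q,\sigma_1,\sigma_2$,
\begin{equation}\label{IL}
\eta^{A_0}\le\frac cL\big(|\nabla\psi(x)|+\rho^\sigma\big).
\end{equation}
Let $X(h)=u(x+h)-u(x)$, $Y(h)=u(y+h)-u(y)$ and $\Psi(h)=\psi(x+h)-\psi(x)$. Maximality gives $X\le Y+\Psi$ and
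\[
X\le\bar X:=L[\omega(|\zeta+h|)-\omega(\rho)]+\Psi,\qquad Y\ge\bar Y:=L[\omega(\rho)-\omega(|\zeta-h|)].
\]
For $\varrho\le\rho/4$, Lemma \ref{visc} at $x$ and at $y$ yields $\sum_i\theta_iI_i\le0$, where
\[
I_i=\mathrm{P.V.}\int_{|h|<\varrho}\frac{\Phi_i(\bar Y)-\Phi_i(\bar X)}{|h|^{n+s_ip_i}}\,dh+\int_{|h|\ge\varrho}\frac{\Phi_i(Y)-\Phi_i(X)}{|h|^{n+s_ip_i}}\,dh .
\]

On $B_{\rho/2}$, the functions $\bar X$ and $\bar Y$ have gradients bounded by $cS$ and Hessians bounded by $cS/\rho$. Pairing $h$ with $-h$, we see that the principal value is at least $-cS^{p_i-1}\rho^{-1}\varrho^{1-\sigma_i}$.

By concavity, $\bar X\le2S|h|$ and $\bar Y\ge-S|h|$ for all $h$. So, wherever $Y<X$, both numbers have modulus at most $2S|h|$, and $X-Y\le\Psi$. Since $|\Psi(h)|\le|h|(|\nabla\psi(x)|+c\min\{|h|,1\})$, the negative part of the second integrand has integral at most
\[
cS^{p_i-2}\big(|\nabla\psi(x)|\varrho^{-\sigma_i}+1\big).
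\]

At $h=\zeta/3$ we have
\[
\bar Y-\bar X+\Psi=L[2\omega(\rho)-\omega(4\rho/3)-\omega(2\rho/3)]\ge\eta S\rho/c .
\]
The left-hand side is $cS$-Lipschitz on $B_{\rho/2}$. Hence a bound of the same form holds on a ball of radius $\eta\rho/c$ around $\zeta/3$, which lies outside $B_\varrho$. There $|\Psi|\le\rho(|\nabla\psi(x)|+c\rho)$. Unless \eqref{IL} already holds with $A_0=1$, we get $Y-X\ge\eta S\rho/c$ on this ball. By \eqref{mono}, the ball contributes at least $c^{-1}\eta^{n+q}S^{p_i-1}\rho^{-\sigma_i}$. Altogether,
\[
I_i\ge S^{p_i-1}\rho^{-\sigma_i}\left[\frac{\eta^{n+q}}c-c\Big(\frac\varrho\rho\Big)^{1-\sigma_i}-\frac cS\Big(|\nabla\psi(x)|\frac\rho\varrho+\rho^{\sigma}\Big)\right].
\]
Take $\varrho/\rho$ to be a small multiple of $\eta^{(n+q)/(1-\max\sigma_i)}$. Since $I_i\le0$ for some $i$, we obtain \eqref{IL}.

\textit{Step 2: Conclusion.} For $\omega=\omega_1$ we have $\eta\ge1/6$, so \eqref{IL} fails for large $L$. Thus $W\le0$. Applying this to dilations of $u$ shows that $u$ is $\frac12$-H\"older continuous on each ball, with a constant depending only on the ball and the data.

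Now take $\omega=\omega_2$. At the maximum, $\psi(x)\le u(x)-u(y)\le c\sqrt\rho$, so $|\nabla\psi(x)|\le c\rho^{1/4}$. Also $\eta\ge\vartheta\rho^\vartheta/2$. With $\vartheta A_0=\min\{1/4,\sigma\}$, inequality \eqref{IL} again fails for large $L$. Hence $u(x)-u(y)\le2L|x-y|$ for $x\in B_1$ and $y\in\R^n$.
\end{proof}

\subsection{Proof of Theorem \ref{liouville}}
Suppose that $u$ is not affine. By Lemma \ref{lip} we may normalize it so that $\|\nabla u\|_{L^\infty(\R^n)}=1$. Let $\eps_1>0$ be small in terms of the constants of Proposition \ref{decay} for $\Lambda=2$.

\textit{Step 1: Choice of a scale.} Take points of differentiability $x_k$ with $|\nabla u(x_k)|\to1$, and let $P_k=\nabla u(x_k)/|\nabla u(x_k)|$. Put
\[
F_k(\rho)=E_\rho\big(u(x_k+y)-u(x_k)-P_k\cdot y\big).
\]
By dominated convergence, $F_k$ is continuous and $\limsup_{\rho\to0}F_k(\rho)\le c(1-|\nabla u(x_k)|)$.

We claim that $F_k\le\eps_1$ cannot hold on all of $(0,\infty)$. Otherwise apply Proposition \ref{decay}, centred at $x_k$, at arbitrarily large dyadic scales. It gives $\sum_{j\in\mathbb Z}e(2^j)<\infty$, and shows that all the minimizing slopes are within $1/4$ of $P_k$. Applying it again at scale $2^j$, now with the minimizing affine function, gives $e(1)\le Ce(2^j)\to0$. Then $u$ would be affine.

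So for large $k$ there is $\rho_k$ with $F_k(\rho_k)=\eps_1$. The functions $u_k(y)=(u(x_k+\rho_ky)-u(x_k))/\rho_k$ are $1$-Lipschitz entire frozen solutions, with
\begin{equation}\label{uk}
u_k(0)=0,\qquad P_k\cdot\nabla u_k(0)\to1,\qquad E_1(u_k-P_k\cdot y)=\eps_1 .
\end{equation}
Proposition \ref{decay}, centred at each point of $B_1$, gives
\begin{equation}\label{near}
|\nabla u_k-P_k|\le1/4\qquad\text{a.e. in }B_1 .
\end{equation}
Along a subsequence the weights converge, $P_k\to P$, and $u_k\to U$ locally uniformly. By \eqref{uk} and dominated convergence, $U\not\equiv P\cdot y$.

\textit{Step 2: A ball on which the slope drops.} There is a ball $G$ with
\[
\overline G\subset\{U\ne0\}\qquad\text{and}\qquad\int_G(1-P\cdot\nabla U)\,dy>0 .
\]
If not, then $\nabla U=P$ almost everywhere on $\{U\neq0\}$, because $|\nabla U|\le1$. By \eqref{near}, $U(\tau P)>0$ for $0<\tau<1$. On the component of $\{U>0\}$ containing this segment we then have $U=P\cdot y$. The boundary of this component lies in $\{P\cdot y=0\}$, so the component is the half-space $\{P\cdot y>0\}$. The same holds on the negative side. Thus $U\equiv P\cdot y$, a contradiction.

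After a fixed dilation by a small factor we may assume $|U|\ge3$ on $G$. This preserves \eqref{near} and the first two properties in \eqref{uk}. Now $G\cap B_2=\emptyset$, and for large $k$ we have $|u_k(x)-u_k(y)|\ge1$ for $x\in B_1$ and $y\in G$.

\textit{Step 3: Propagation of the drop.} For $0<h,\varsigma<1$ put
\[
w_h=1-\frac{u_k(\cdot+hP_k)-u_k}{h}\in[0,2],\qquad K=\varsigma h,\qquad v=u_k(\cdot+hP_k),\qquad V=u_k+h-K .
\]
Both $v$ and $V$ solve the same frozen equation, and $z=v-V=K-hw_h\le K$. So (H1)--(H3) hold with an absolute constant $\Lambda$, with $b'=0$, and with
\[
\Theta(x)=-2\sum_i\theta^k_i\int_{\R^n\setminus B_1}\frac{\Phi_i(Dv)-\Phi_i(DV)}{|x-y|^{n+\sigma_i}}\,dy .
\]
If $x\in B_{3/4}$, $z(x)>0$ and $|y|\ge1$, then $Dv\ge DV+(hw_h(y)-K)/|x-y|$. By \eqref{mono},
\[
\Phi_i(Dv)-\Phi_i(DV)\ge\frac{c^{-1}|DV|^{p_i-2}hw_h(y)-cK}{|x-y|}.
\]
Letting first $h\to0$ and then $k\to\infty$, we have $\int_Gw_h\,dy\to\int_G(1-P\cdot\nabla U)\,dy>0$. Hence there is $\kappa>0$, independent of $k$, $h$ and $\varsigma$, such that for large $k$ and all $h$ small in terms of $k$,
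\[
\Theta\le cK-\kappa h\qquad\text{on }B_{3/4}\cap\{z>0\}.
\]

Apply Lemma \ref{cacc} at level zero, with $r=1/2$ and $R=3/4$. Since $g(K)\le2K$, it gives $\kappa h\int_{B_{1/2}}z_+\,dx\le cK^2$. In other words,
\[
\int_{B_{1/2}}g(z_+)\,dx\le\frac{c\varsigma}{\kappa}\,g(K).
\]
Fix $\varsigma$ so small that Lemma \ref{small} applies with $r=1/4$ and $R=1/2$. Then $z\le K/2$, that is $w_h\ge\varsigma/2$, in $B_{1/4}$. Evaluating at the origin and letting $h\to0$ gives $P_k\cdot\nabla u_k(0)\le1-\varsigma/2$ for all large $k$. This contradicts \eqref{uk}. \qed

\section{Gradient potential estimates}\label{proof}

The Liouville theorem gives flatness without any lower bound on the slope.

\begin{lemma}\label{deg}
Given $\Lambda\ge1$ and $\eta>0$, there are $N=2^J$ and $\eps_*>0$ with the following property. If $u$ is admissible in $B_{2N}$, $\delta+\m(N)\le\eps_*$, and for some constant $k_0$
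\[
E_\rho(u-k_0)\le\Lambda\qquad\text{for }1\le\rho\le N,
\]
then $e(1)\le\eta$.
\end{lemma}

\begin{proof}
We may assume $k_0=0$. Suppose the claim fails, and take counterexamples $u_k$ with $N=2^k$ and with $\eps_*$ small in terms of $k$. By \eqref{comp1}, there are normalized solutions $v_k$ in $B_N$ with $E_\rho(u_k-v_k)\le1/k$ for $1\le\rho\le N$. Case (I) of Lemma \ref{compact} applies with $\ell_k(x)=x_1$. By Theorem \ref{liouville} the limit is affine, and \eqref{strong} gives a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\lambda>\mathbf I^\mu(x_0,R)+\mathbf U(x_0,R)/R$. At any level larger than $H\lambda$, with $H\ge1$, the integral in \eqref{potential} is at most $H^{1-p}$.

\textit{Step 1: The initial scale.} We claim that for each $\eps_1\in(0,1)$ there are a radius $r_*<R/2$ and a level $\lambda_*\in[\lambda,c(\eps_1)\lambda]$ for which the rescaled solution $\hat u$ satisfies
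\begin{equation}\label{start}
\inf_{k\in\R}E_1(\hat u-k)+\delta^\gamma+\int_0^2\m(r)\frac{dr}r\le\eps_1 .
\end{equation}
Let $\delta_1=(\eps_1/3)^{1/\gamma}$.

In case (B) take $r_*=\delta_1R/2$ and $\lambda_*=H\lambda$. By the definition of $\mathbf U$ and H\"older's inequality, the first term in \eqref{start} is at most $c(\eps_1)/H$. It suffices to take $H$ large.

In case (A) we first use (K2) to reduce the oscillation. For $H>2$, rescale at level $H\lambda$ and radius $r=M/(H\lambda)<R/2$. This gives a function $\tilde u$ with $|\tilde u|\le1$, $\delta=1$ and $\m(1)\le cH^{1-p}$. By \eqref{comp1} and (K2), there is $v$ with
\[
E_1(\tilde u-v)\le cH^{-\frac{p-1}{q-1}},\qquad|v(x)-v(0)|\le c|x|^\beta\quad\text{in }\R^n .
\]
For $\varrho\le\delta_1$ take $r_*=\varrho r$ and $\lambda_*=\delta_1H\lambda/\varrho$. Then $\hat u(x)=\tilde u(\varrho x)/\delta_1$, with parameter $\delta=\delta_1$. The weights change by factors that are bounded in terms of $\varrho$ and $\delta_1$. So, if $\varrho^\beta\le\delta_1$,
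\[
E_1\big(\hat u-v(0)/\delta_1\big)\le c\varrho^\beta/\delta_1+c(\varrho,\delta_1)H^{-\frac{p-1}{q-1}} .
\]
Choosing $\varrho$ small and then $H$ large proves \eqref{start}.

\textit{Step 2: Boundedness of the slopes.} For $j\ge0$ let $\ell_j$ attain $e_j=e(r_j)$ for $\hat u$, and put $P_j=\nabla\ell_j$. We show that, for a suitable $\eps_1$,
\begin{equation}\label{bound}
e_j\le1\qquad\text{and}\qquad|P_j|\le3\qquad\text{for all }j .
\end{equation}
If these bounds hold for all indices up to $j$, then \eqref{step} gives $|\ell_i(0)-\ell_j(0)|\le cr_i$ for $i\le j$. Hence, with $\Lambda_1$ depending only on the data,
\begin{equation}\label{growth}
E_\rho(\hat u-\ell_j(0))\le\Lambda_1\qquad\text{for }r_j\le\rho\le1 .
\end{equation}

Take $\eps_0$ and $C$ from Proposition \ref{decay} for $\Lambda=2$. Choose $\eta\le\min\{\eps_0/2,\,1/(2C),\,1/c\}$, where $c$ is the constant in \eqref{step}. Take $J$ and $\eps_*$ from Lemma \ref{deg} for $\Lambda_1$ and $\eta$. Finally choose $\eps_1\le\eta$ so small that \eqref{start} implies
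\[
e_j\le\eta\ \text{ and }\ |P_j|<1\quad\text{for }j\le J,\qquad\qquad\delta+\m(r_j)\le\eps_*\quad\text{for all }j .
\]

Let $j>J$, and suppose that $e_i\le\eta$ and $|P_i|<1$ for all $i<j$. By \eqref{step}, $e_j\le1$ and $|P_j|\le2$. So \eqref{growth} holds, and Lemma \ref{deg} at scale $r_j$ gives $e_j\le\eta$. If $|P_j|<1$, we continue with $j+1$. If $|P_j|\ge1$, Proposition \ref{decay} applies at scale $r_j$ with $T\le2\eta$. It gives $e_i\le1$ and $|P_i-P_j|\le1$ for all $i\ge j$. In either case \eqref{bound} follows.

\textit{Step 3: Convergence of the slopes.} Now \eqref{growth} holds for every $j$, and $\delta r_j+\m(r_j)\to0$. Lemma \ref{deg}, with arbitrary $\eta$, shows that $e_j\to0$.

Given $\varsigma\in(0,1/3)$, take $\eps_0$ and $C$ from Proposition \ref{decay} for $\Lambda=1/\varsigma$. Choose $j_*$ so that for all $j\ge j_*$
\[
|P_{j+1}-P_j|\le\varsigma,\qquad e_j+(\delta r_j)^\gamma+\int_0^{2r_j}\m(r)\frac{dr}r\le\min\{\eps_0,\varsigma/C\}.
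\]
Either $|P_j|<\varsigma$ for all $j\ge j_*$, or there is a first $j_1\ge j_*$ with $|P_{j_1}|\ge\varsigma$. In the second case Proposition \ref{decay} gives $|P_j-P_{j_1}|\le\varsigma$ for $j\ge j_1$, and $|P_{j_1}|\le2\varsigma$ if $j_1>j_*$. In all cases
\[
|P_i-P_j|\le6\varsigma\qquad\text{for }i,j\ge j_* .
\]
Since also $|\ell_{j+1}(0)-\ell_j(0)|\le cr_je_j$, the functions $\ell_j$ converge to an affine $\ell$ with $\|\ell-\ell_j\|_{r_j}\to0$ and $|\nabla\ell|\le3$. Thus $E_r(\hat u-\ell)\to0$ as $r\to0$. Scaling back, $u$ is differentiable in the mean at $x_0$, and $|\nabla u(x_0)|\le3\lambda_*\le c\lambda$. This proves \eqref{estimate}. \qed

\subsection{Proof of Theorem \ref{cor}}
(i) On a compact subset of $\Omega$ we can use the same $R$, $\lambda$, $r_*$ and $\lambda_*$ at every point. The choice of $j_*$ and the convergence $e_j\to0$ in Step 3 depend on the point only through the rate at which $\int_0^r\m(\rho)\,d\rho/\rho$ tends to zero. By assumption this rate is uniform. Hence the affine functions $\ell_x$ of Theorem \ref{main} satisfy
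\[
\mean{B_r(x)}|u-\ell_x|\,dy=o(r),\qquad\text{locally uniformly in }x .
\]
Comparing $\ell_x$ and $\ell_y$ on a ball of radius $|x-y|$ gives $|\nabla\ell_x-\nabla\ell_y|=o(1)$ and $|\ell_x(y)-\ell_y(y)|=o(|x-y|)$. So $x\mapsto\ell_x(x)$ is a $C^1$ representative of $u$.

If $\mu\in L^{n/\sigma_1,1}$, let $\mu^{**}$ be its maximal rearrangement. Then
\[
I_{\sigma_1}^\mu(x,r)\le c\int_0^{|B_r|}\tau^{\sigma_1/n}\mu^{**}(\tau)\frac{d\tau}\tau\to0
\]
uniformly in $x$. The local statement follows by restricting $\mu$.

(ii) Fix $R$ and put $\lambda(x)=I^\mu_{\sigma_1}(x,R)^{1/(p-1)}+\mathbf U(x,R)/R$. This function is locally integrable where it is defined. For almost every $x$, \eqref{bound} gives
\[
\mean{B_r(x)}|u-u(x)|\,dy\le c\,r\lambda(x)\qquad\text{for }r\le r_* .
\]
The same bound holds for $r_*\le r\le R$. Indeed, $M\le c\lambda(x)r_*$ in case (A), while $R\le cr_*$ in case (B). Consequently,
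\[
|u(x)-u(y)|\le c|x-y|(\lambda(x)+\lambda(y))
\]
for almost all $x,y$ with $|x-y|\le R/2$. This inequality implies $u\in W^{1,1}_\loc$ and $|\nabla u|\le c\lambda$ almost everywhere \cite{Ha}. The assertions now follow from the mapping properties of the Riesz potential of order $\sigma_1$. \qed

\end{document}
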